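\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\repl}{\mathrm{repl}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the inversion formulae for spherical (circular) means
centered on the boundary of certain polygons and polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunyansky found filtration/backprojection formulae that recover a function
from its spherical means, or from wave data, given on the boundary of a cube,
a square, and several other domains. We derive these formulae from the
divergence theorem. The filtered means define a divergence-free vector field
whose flux through the boundary is the value to be reconstructed. One part of
the flux is not measured, but it cancels when the reconstruction point is
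reflected in the faces. The argument needs neither layer potentials nor time
reversal, treats 2D and 3D together, and allows sources outside the domain.
\end{abstract}

\section*{Introduction}

In thermo- and photoacoustic tomography one records an acoustic wave on the
boundary of a region $\Omega$ and looks for its initial pressure $f$. When the
speed of sound is constant, this amounts to recovering $f$ from its means over
spheres centered on $\partial\Omega$. Point detectors lead to a problem in 3D,
and line detectors to one in 2D.

Closed-form solutions depend on the shape of $\Omega$. They are known for a
ball \cite{FPR,FHR,K07,XW}, and for a half-space and a cylinder \cite{XW}. For
smooth convex domains the backprojection formula of \cite{XW} and its 2D
analog are exact up to an integral operator, which vanishes for ellipsoids and
ellipses \cite{Nat,Halt}. Kunyansky \cite{K11} obtained exact formulae for a
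cube, a square, and some other polyhedra and polygons, by extending the data
through odd reflections. His proof solves the wave equation in $\Omega$
backwards in time with double layer potentials. It relies on the jump
relations for these potentials and on uniqueness for the
initial-boundary-value problem. In 2D it also needs a cut-off in time, a
convergence theorem for truncated time reversal \cite{Hr}, and a passage to
the limit in an integral over an unbounded set.

Here we prove all four theorems of \cite{K11}, with the same $C_0^2$
regularity, without these tools. There are two steps. First, the filtered
means $Q(y,r)$ satisfy the Darboux equation, and so the divergence theorem
expresses $f(x)$ through the values of $\partial Q/\partial r$ and
$\partial Q/\partial n$ at $y\in\partial\Omega$, $r=|x-y|$. Second, we add up
this identity over the mirror images of $x$, with alternating signs. A point
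of a face is equidistant from two images that are symmetric in that face, so
the unknown normal derivative drops out. The terms that remain are Kunyansky's
formula.

Both steps have classical sources. In 3D the first one is Kirchhoff's integral
formula, and in 2D it is a version of Volterra's; see \cite{BC} for these
formulae and for proofs by the divergence theorem. The second is the method of
images \cite{Keller}. It is remarked in \cite{K11} that Green's formula would
solve the problem if the normal derivative were measured. The closest later
work we know is \cite{K15}, where Green's formula is applied to odd sums of
plane waves in order to recover Radon projections in an octant or a sector.
The inversion formulae below and the replication of the data are due to
\cite{K11}; our contribution is the derivation.

Section~\ref{S:problem} fixes the notation. The two steps are carried out in
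Sections~\ref{S:identity} and~\ref{S:sum}, and the rest of
Section~\ref{S:inversion} writes the result in the forms given in \cite{K11}.
Triangles, prisms and pyramids are treated in Section~\ref{S:other}.

\section{Formulation of the problem}\label{S:problem}

Let $d=2$ or $3$. Until Section~\ref{S:other}, $\Omega=(-a,a)^d$. Its faces
are $S_1,\dots,S_{2d}$, the exterior unit normal $n(y)$ equals $n_j$ on $S_j$,
and $dS$ denotes area or arc length. We take $f\in C_0^2(\mathbb{R}^d)$ and
fix $R$ such that $|y-z|<R$ for all $y\in\overline\Omega$ and
$z\in\operatorname{supp}f$. In the main case, $f\in C_0^2(\Omega)$, one can
take $R=\operatorname{diam}\Omega$.

\subsection{Spherical means and wave data}

With $\omega_2=2\pi$ and $\omega_3=4\pi$, the means of $f$ are
\[
M(y,r)=\frac{1}{\omega_d}\int_{|\theta|=1}f(y+r\theta)\,dS(\theta).
\]
The function $M$ is $C^2$, equals $f(y)$ at $r=0$, and vanishes for $r\ge R$
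when $y$ is near $\overline\Omega$. Unless marked otherwise, $\nabla$ and
$\Delta$ act on $y$ with $r$ held fixed. Differentiating the identity
$\omega_d r^{d-1}M_r=\int_{B(y,r)}\Delta f$ in $r$ gives the Darboux equation
\begin{equation}\label{E:darboux}
M_{rr}+\frac{d-1}{r}M_r=\Delta M .
\end{equation}
The wave data $P(y,t)$ are the values at $y\in\partial\Omega$ of the solution
of $p_{tt}=\Delta p$ in $\mathbb{R}^d$ with $p(\cdot,0)=f$, $p_t(\cdot,0)=0$.
By the standard solution formulae \cite{John},
\begin{equation}\label{E:wave}
P=\frac{\partial}{\partial t}\bigl(tM(y,t)\bigr)\quad(d=3),\qquad
P=\frac{\partial}{\partial t}\int_0^t
\frac{M(y,\rho)\rho\,d\rho}{\sqrt{t^2-\rho^2}}\quad(d=2).
\end{equation}
The task is to find $f$ in $\Omega$ from $M$ or $P$ known for
$y\in\partial\Omega$.

\subsection{Replication of the data}

Let $\sigma_j$ be the reflection in the plane (line) of $S_j$, and let $W$ be
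the group generated by the $\sigma_j$. For $w\in W$ we write $w'$ for the
linear part of $w$, and $\varepsilon(w)=\det w'=\pm1$. Explicitly, $W$
consists of the maps
\[
(wy)_i=2k_ia+(-1)^{k_i}y_i,\qquad (k_1,\dots,k_d)\in\mathbb{Z}^d .
\]
The images $w\Omega$ are pairwise disjoint. The images $wS_j$ cover the family
of planes (lines) $\Phi_j=\{y:\ n_j\cdot y\in a+4a\mathbb{Z}\}$. Edges aside,
they cover it exactly twice, since each image comes from one pair $w$,
$w\sigma_j$. A function $g$ on $\partial\Omega$ is replicated to $\Phi_j$ by
the rule
\begin{equation}\label{E:repl}
g_j^{\repl}(wy)\,n_j=\varepsilon(w)\,g(y)\,w'n_j,\qquad y\in S_j .
\end{equation}
Replacing $w$ by $w\sigma_j$ reverses both $\varepsilon(w)$ and $w'n_j$, so
the rule is consistent. On the face $y_1=a$, for example, it reads
$g_j^{\repl}(wy)=(-1)^{k_2+\dots+k_d}g(y)$. Thus $g$ is extended oddly within
the plane of the face and then copied to the parallel planes, exactly as in
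\cite{K11}. Replication acts on $y$ only, so it commutes with all operations
in $r$ or $t$.

\section{An integral identity for the filtered means}\label{S:identity}

For $r>0$ define the filtered means
\begin{equation}\label{E:Q}
Q(y,r)=\frac1r\frac{\partial}{\partial r}\bigl(rM(y,r)\bigr)\quad(d=3),\qquad
Q(y,r)=\PV\!\int_0^\infty\frac{M(y,\rho)\rho\,d\rho}{\rho^2-r^2}\quad(d=2).
\end{equation}
We need three properties of $Q$. The first two are required only for
$f\in C_0^\infty(\mathbb{R}^d)$, and the last two are uniform in
$y\in\overline\Omega$.
\begin{itemize}
\item[(A)] $Q$ solves the Darboux equation (\ref{E:darboux}).
\item[(B)] $r^{d-1}Q_r\to-f(y)$ and $r^{d-1}\nabla Q\to0$ as $r\to0$.
\item[(C)] $|Q_r|+|\nabla Q|=O(r^{-d-1})$ as $r\to\infty$.
\end{itemize}

\subsection{Filtration in 3D}

Equation (\ref{E:darboux}) says that $rM$ solves the wave equation in $(y,r)$.
Then so does its derivative $rQ$, which is (A). Property (B) is read off from
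$Q=M/r+M_r$, and (C) holds because $Q=0$ for $r\ge R$.

\subsection{Filtration in 2D}

Write $Q=FM$, where $F$ is the operator in (\ref{E:Q}), acting on compactly
supported $C^1$ functions on $[0,\infty)$. The kernel of $F$ is the
$\rho$-derivative of $\frac12\ln|\rho^2/r^2-1|$, so integration by parts gives
\begin{align}
Fg(r)&=-\frac r2\int_0^\infty g'(r\lambda)\ln|\lambda^2-1|\,d\lambda
\label{E:F1}\\
&=-g(0)\ln r-\frac12\int_0^\infty g'(\rho)\ln|\rho^2-r^2|\,d\rho .
\label{E:F2}
\end{align}
By (\ref{E:F1}), on smooth functions $F$ commutes with $D=r\,\partial/\partial r$
and with derivatives in $y$. Equation (\ref{E:darboux}) reads
$D^2M=r^2\Delta M$. Hence
\[
D^2Q-r^2\Delta Q=F(\rho^2\Delta M)-r^2F(\Delta M)
=\int_0^\infty\Delta M(y,\rho)\,\rho\,d\rho
=\frac1{2\pi}\int_{\mathbb{R}^2}\Delta f=0,
\]
which is (A). Next, $\ln|\rho^2-r^2|\to2\ln\rho$ in $L^1(0,R)$ as $r\to0$.
Applying (\ref{E:F2}) to $g=\nabla M$ and to $g=\rho M_\rho$, we get
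$\nabla Q=O(|\ln r|)$ and
\[
rQ_r\to-\int_0^R(\rho M_\rho)_\rho\ln\rho\,d\rho=\int_0^RM_\rho\,d\rho=-f(y),
\]
which is (B). Finally, for $r>R$,
\[
Q(y,r)=\frac1{2\pi}\int_{\mathbb{R}^2}\frac{f(z)\,dz}{|z-y|^2-r^2},
\]
and differentiation under the integral gives (C).

\subsection{A divergence-free vector field}

Assume first that $f$ is smooth, and fix $x\notin\partial\Omega$. Put
$r=|y-x|$, $e=(y-x)/r$, and
\[
X(y)=(\nabla Q)(y,r)-e\,Q_r(y,r),\qquad y\ne x .
\]
By the chain rule and (A),
\[
\dv X=\bigl(\Delta Q+e\cdot\nabla Q_r\bigr)
-\Bigl(e\cdot\nabla Q_r+Q_{rr}+\frac{d-1}{r}Q_r\Bigr)=0 .
\]
If $x\notin\overline\Omega$, the flux of $X$ through $\partial\Omega$ is
therefore zero. If $x\in\Omega$, it equals the flux through a small sphere
$|y-x|=\delta$, and by (B) this tends to $\omega_df(x)$ as $\delta\to0$.

The flux through $\partial\Omega$ involves only first derivatives of $Q$. By
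(\ref{E:Q}) in 3D and (\ref{E:F1}) in 2D, these exist and are continuous for
$f\in C_0^2$. The same formulae show that they converge uniformly on compact
subsets of $\mathbb{R}^d\times(0,\infty)$ when $f$ is approximated in $C^2$ by
its mollifications. We arrive at the following identity, in which
$\chi_\Omega$ is the indicator function of $\Omega$.

\begin{lemma}\label{L:flux}
For $f\in C_0^2(\mathbb{R}^d)$ and $x\notin\partial\Omega$,
\begin{equation}\label{E:flux}
\omega_d\,\chi_\Omega(x)f(x)=\int_{\partial\Omega}n(y)\cdot
\Bigl[\nabla Q(y,r)+\frac{x-y}{r}\,Q_r(y,r)\Bigr]_{r=|x-y|}dS(y).
\end{equation}
\end{lemma}

\section{Explicit inversion in a cube and a square}\label{S:inversion}

\subsection{Summation over the reflections}\label{S:sum}

Fix $x\in\Omega$ and put $r_w=|w^{-1}x-y|=|x-wy|$. The point $w^{-1}x$ lies
outside $\overline\Omega$ unless $w$ is the identity. Write (\ref{E:flux}) at
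$w^{-1}x$, multiply by $\varepsilon(w)$, and sum over $W$:
\begin{align*}
\omega_df(x)={}&\int_{\partial\Omega}\sum_{w\in W}\varepsilon(w)\,
n(y)\cdot\nabla Q(y,r_w)\,dS(y)\\
&+\sum_{w\in W}\int_{\partial\Omega}\varepsilon(w)\,
w'n(y)\cdot\frac{x-wy}{r_w}\,Q_r(y,r_w)\,dS(y).
\end{align*}
Both sums converge absolutely and uniformly in $y$. This follows from (C),
since the sets $w\Omega$ are disjoint and so only $O(\rho^d)$ elements $w$
have $r_w\le\rho$.

The first sum is zero. Indeed, if $y\in S_j$ then $\sigma_jy=y$, so
$r_{w\sigma_j}=r_w$, while $\varepsilon(w\sigma_j)=-\varepsilon(w)$. The terms
$w$ and $w\sigma_j$ cancel.

In the second sum take $z=wy$ as the variable of integration. For $y\in S_j$,
rule (\ref{E:repl}) turns the integrand into
$n_j\cdot\nabla_x\bigl[Q_j^{\repl}(z,|x-z|)\bigr]$, and $z$ runs twice over
$\Phi_j$. This proves our main statement.

\begin{theorem}\label{T:main}
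For $f\in C_0^2(\mathbb{R}^d)$, $d=2,3$, and every $x\in\Omega$,
\begin{equation}\label{E:main}
f(x)=\frac{2}{\omega_d}\sum_{j=1}^{2d}\int_{\Phi_j}
n_j\cdot\nabla_x\bigl[Q_j^{\repl}(y,|x-y|)\bigr]\,dS(y),
\end{equation}
and the integrals converge absolutely.
\end{theorem}

\subsection{Inversion formulae in 3D}

Let $f\in C_0^2(\Omega)$ and $T=\operatorname{diam}\Omega=2\sqrt3\,a$. On
$\partial\Omega$ we have $Q(y,r)=P(y,r)/r$ by (\ref{E:wave}), and this $C^1$
function vanishes for $r\ge T$. So the derivative in (\ref{E:main}) can be
taken outside the integral, and the integration can be restricted to the ball
$B(x,T)$. As $T<4a$, the only planes of $\Phi_j$ that can meet this ball are
$\Pi_j^a=\{n_j\cdot y=a\}$ and $\Pi_j^b=\{n_j\cdot y=-3a\}$. We obtain
Theorems 1 and 3 of \cite{K11}.

\begin{theorem}\label{T:cube}
If $\Omega$ is the cube, $f\in C_0^2(\Omega)$ and $x\in\Omega$, then
\begin{align*}
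f(x)&=\frac1{2\pi}\dv\sum_{j=1}^6\int_{(\Pi_j^a\cup\Pi_j^b)\cap B(x,T)}
n_j\,\frac{P_j^{\repl}(y,|x-y|)}{|x-y|}\,dS(y)\\
&=\frac1{2\pi}\dv\sum_{j=1}^6\int_{(\Pi_j^a\cup\Pi_j^b)\cap B(x,T)}
n_j\Bigl[\frac1t\frac{\partial}{\partial t}\,
tM_j^{\repl}(y,t)\Bigr]_{t=|x-y|}dS(y).
\end{align*}
\end{theorem}

\subsection{Inversion formulae in 2D}\label{S:2d}

For the square, (\ref{E:main}) is already the inversion formula for circular
means. Two further forms of it appear in \cite{K11}.

The first has the divergence outside the integral. Since $Q$ decays only like
$r^{-2}$, an order of summation must be specified, and we integrate over one
line of $\Phi_j$ at a time. Group the segments $wS_j$ of each line into
adjacent pairs. If $y$ and $y^*$ are symmetric about the common endpoint of a
pair, the replicated data at these points are opposite. The pair thus
contributes the integral over one segment of
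\[
Q_j^{\repl}(y,|x-y|)-Q_j^{\repl}(y,|x-y^*|).
\]
By (C) and the mean value theorem, this difference and its gradient in $x$ are
$O(|y|^{-3})$. The series over all pairs may therefore be differentiated term
by term in $\Omega$, as required.

The second form uses the wave data. To obtain it we express $Q$ through $P$,
by an Abel transform computation found in \cite{K11,Halt}. Integration by
parts in (\ref{E:wave}) gives
\[
P(y,t)=f(y)+\int_0^t\frac{t\,M_\rho(y,\rho)}{\sqrt{t^2-\rho^2}}\,d\rho .
\]
The function $\ln(\sqrt{t^2-r^2}+\sqrt{t^2-\rho^2})$ has $t$-derivative
$t/\sqrt{(t^2-r^2)(t^2-\rho^2)}$. So for $L>\max(r,R)$, by Fubini's theorem,
\[
\int_r^L\frac{P\,dt}{\sqrt{t^2-r^2}}
=f(y)\ln\frac{L+\sqrt{L^2-r^2}}{r}
+\int_0^RM_\rho\ln\frac{\sqrt{L^2-r^2}+\sqrt{L^2-\rho^2}}
{\sqrt{|\rho^2-r^2|}}\,d\rho .
\]
As $L\to\infty$, the terms $\ln2L$ cancel because
$\int_0^RM_\rho\,d\rho=-f(y)$. By (\ref{E:F2}) the limit is $Q(y,r)$. In the
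variable $u=\sqrt{t^2-r^2}$ this says $Q=\int_0^\infty(P/t)\,du$. By
(\ref{E:wave}), $P$ is $C^1$ in $t$ and $(P/t)_t=O(t^{-4})$ at infinity, so we
may differentiate under the integral:
\begin{equation}\label{E:QP}
\frac{Q_r(y,r)}{r}=\int_r^\infty\frac{\partial}{\partial t}
\Bigl(\frac{P(y,t)}{t}\Bigr)\frac{dt}{\sqrt{t^2-r^2}} .
\end{equation}
Inserting (\ref{E:Q}) and (\ref{E:QP}) into (\ref{E:main}) yields Theorems 2
and 4 of \cite{K11}.

\begin{theorem}\label{T:square}
If $\Omega$ is the square, $f\in C_0^2(\Omega)$, $x\in\Omega$ and
$R=2\sqrt2\,a$, then
\begin{align*}
f(x)&=\frac1\pi\sum_{j=1}^4\int_{\Phi_j}\int_{|x-y|}^\infty
\frac{\partial}{\partial t}\Bigl(\frac{P_j^{\repl}(y,t)}{t}\Bigr)
\frac{n_j\cdot(x-y)}{\sqrt{t^2-|x-y|^2}}\,dt\,dS(y)\\
&=\frac1\pi\sum_{j=1}^4\int_{\Phi_j}\frac{n_j\cdot(x-y)}{|x-y|}
\Bigl[\frac{\partial}{\partial r}\,\PV\!\int_0^R
\frac{M_j^{\repl}(y,\rho)\rho\,d\rho}{\rho^2-r^2}\Bigr]_{r=|x-y|}dS(y)\\
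&=\frac1\pi\sum_{j=1}^4\int_{\Phi_j}n_j\cdot\nabla_x
\Bigl[\PV\!\int_0^R
\frac{M_j^{\repl}(y,\rho)\rho\,d\rho}{\rho^2-|x-y|^2}\Bigr]dS(y)\\
&=\frac1\pi\dv\sum_{j=1}^4\int_{\Phi_j}n_j\Bigl[\PV\!\int_0^R
\frac{M_j^{\repl}(y,\rho)\rho\,d\rho}{\rho^2-|x-y|^2}\Bigr]dS(y).
\end{align*}
The first three integrals over $\Phi_j$ converge absolutely, and the last one
is taken line by line.
\end{theorem}

\subsection{Exterior sources}

Theorem~\ref{T:main} does not ask that $f$ be supported in $\Omega$. In the
two preceding subsections that assumption served only to fix the value of $R$.
Hence Theorems~\ref{T:cube} and~\ref{T:square} recover $f$ in $\Omega$ for
every $f\in C_0^2(\mathbb{R}^d)$, provided $R$ is chosen as in
Section~\ref{S:problem} and, in 3D, the integration is over
$\Phi_j\cap B(x,R)$.

\section{Inversion formulae for other domains}\label{S:other}

Now let $\Omega$ be a bounded open convex polygon or polyhedron whose
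(dihedral) angles all have the form $\pi/k$ with $k$ an integer. Define
$\sigma_j$ and $W$ as before. By Coxeter's theorem \cite{Cox} (see also
\cite[Section 7.1]{Rat}), the sets $w\Omega$, $w\in W$, are pairwise disjoint.

Let $\Gamma=\bigcup_w w(\partial\Omega)$. If $y$ is an interior point of a
face $S_j$, the closures of $w\Omega$ and $w\sigma_j\Omega$ fill a
neighborhood of $wy$, so no third image of $\Omega$ touches this point. Thus
the faces $wS_j$ again cover $\Gamma$ exactly twice, edges aside. Choose a
unit normal $\nu$ on each face of $\Gamma$ and, as in (\ref{E:repl}), put
\[
g^{\repl}(wy)\,\nu(wy)=\varepsilon(w)\,g(y)\,w'n(y),\qquad y\in\partial\Omega .
\]
Section~\ref{S:identity} did not use the shape of $\Omega$, and
Section~\ref{S:sum} used only the disjointness and the double covering. The
same proof therefore gives the following.

\begin{theorem}\label{T:general}
For such a domain $\Omega$, any $f\in C_0^2(\mathbb{R}^d)$ and any
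$x\in\Omega$,
\[
f(x)=\frac2{\omega_d}\int_\Gamma\nu(y)\cdot
\nabla_x\bigl[Q^{\repl}(y,|x-y|)\bigr]\,dS(y),
\]
and the integral converges absolutely.
\end{theorem}

The versions for wave data follow from $Q=P/r$ in 3D and from (\ref{E:QP}) in
2D. In 3D the integrand vanishes outside $B(x,R)$, and the divergence can be
taken outside the integral. In 2D it can be taken outside after subtracting
the term $Q^{\repl}(y,|x_0-y|)$, with $x_0\in\Omega$ fixed; by (C) the
resulting integral converges absolutely.

Theorem~\ref{T:general} covers rectangles, cuboids, the triangles with angles
$(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and
$(\frac\pi2,\frac\pi3,\frac\pi6)$, and the right prisms over these triangles.
It also covers the pyramid with vertices $(0,0,0)$, $(a,0,0)$, $(0,a,0)$,
$(0,0,a/\sqrt2)$, whose slanted face meets the other three at the angles
$\frac\pi3,\frac\pi3,\frac\pi4$. This is the pyramid needed for the
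construction in \cite{K11}, where 24 reflected copies form a cube. The arXiv
version of \cite{K11} gives the last vertex as $(0,0,a)$. With that vertex the
three angles equal $\arccos(1/\sqrt3)$ and the reflected copies overlap, so
the replicated data are not defined; we make no claim about that pyramid.

\section*{Conclusions}

The formulae of \cite{K11} are the alternating sum of one flux identity,
(\ref{E:flux}), over the mirror images of the reconstruction point. No
boundary value problem has to be solved. The dimension enters only through the
filter (\ref{E:Q}), and the domain only through the fact that its reflected
copies do not overlap. Exterior sources have no effect because the flux
identity holds wherever $f$ is supported.

\begin{thebibliography}{99}

\bibitem{BC} B.~B.~Baker and E.~T.~Copson, \emph{The Mathematical Theory of
Huygens' Principle}, Clarendon Press, Oxford, 1939.

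\bibitem{Cox} H.~S.~M.~Coxeter, Discrete groups generated by reflections,
\emph{Ann. of Math.} \textbf{35} (1934), 588--621.

\bibitem{FHR} D.~Finch, M.~Haltmeier and Rakesh, Inversion of spherical means
and the wave equation in even dimensions, \emph{SIAM J. Appl. Math.}
\textbf{68} (2007), 392--412.

\bibitem{FPR} D.~Finch, S.~Patch and Rakesh, Determining a function from its
mean values over a family of spheres, \emph{SIAM J. Math. Anal.} \textbf{35}
(2004), 1213--1240.

\bibitem{Halt} M.~Haltmeier, Inversion of circular means and the wave equation
on convex planar domains, \emph{Comput. Math. Appl.} \textbf{65} (2013),
1025--1036; arXiv:1206.1246.

\bibitem{Hr} Y.~Hristova, Time reversal in thermoacoustic tomography---an
error estimate, \emph{Inverse Problems} \textbf{25} (2009), 055008.

\bibitem{John} F.~John, \emph{Partial Differential Equations}, 4th ed.,
Springer, New York, 1982.

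\bibitem{Keller} J.~B.~Keller, The scope of the image method, \emph{Comm. Pure
Appl. Math.} \textbf{6} (1953), 505--512.

\bibitem{K07} L.~Kunyansky, Explicit inversion formulae for the spherical mean
Radon transform, \emph{Inverse Problems} \textbf{23} (2007), 373--383.

\bibitem{K11} L.~Kunyansky, Reconstruction of a function from its spherical
(circular) means with the centers lying on the surface of certain polygons and
polyhedra, \emph{Inverse Problems} \textbf{27} (2011), 025012;
arXiv:1009.0288. Theorem numbers refer to the arXiv version.

\bibitem{K15} L.~Kunyansky, Inversion of the spherical means transform in
corner-like domains by reduction to the classical Radon transform,
\emph{Inverse Problems} \textbf{31} (2015), 095001; arXiv:1502.02640.

\bibitem{Nat} F.~Natterer, Photo-acoustic inversion in convex domains,
\emph{Inverse Probl. Imaging} \textbf{6} (2012), 315--320.

\bibitem{Rat} J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd
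ed., Springer, New York, 2006.

\bibitem{XW} M.~Xu and L.~V.~Wang, Universal back-projection algorithm for
photoacoustic computed tomography, \emph{Phys. Rev. E} \textbf{71} (2005),
016706.

\end{thebibliography}

\end{document}
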